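# Gapped memories and entangled ground states in the multimode disordered Dicke model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the low-lying states of $N$ two-level atoms with random binary couplings to $M$ cavity modes. Throughout the superradiant phase, and for $M$ up to a small constant times $N$, we prove that each of the $2M$ memory states is isolated in its basin by an explicit gap that does not close with $N$. For $M\ll\sqrt N$ we identify these states: they are entangled Gaussian states, up to an infidelity of exact order $M^2/N$. Two consequences follow. First, the factorized ground states conjectured by Rotondo, Cosentino Lagomarsino and Viola have the correct energy density but do not converge to the true states. Second, for $M\ge3$ the ground state carries a single pattern, which can be read off the couplings.

---

Multimode optical cavities couple cold atoms through many photon modes at once, with disordered and frustrated couplings [1]. They have been operated as spin glasses [2] and are natural candidates for associative memories of the Hopfield type [3]. Whether a stored pattern is a well-defined quantum state depends on the spectrum at the scale of single quanta, which thermodynamics does not resolve.

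The standard description of these systems is the Dicke model, whose free energy was obtained in Refs. [4]. Rotondo, Cosentino Lagomarsino and Viola [5] extended that calculation to finitely many modes with random couplings and found a Hopfield landscape. They conjectured that $2M$ factorized states become exact ground states as $N\to\infty$, and described the ground state as a superposition of all patterns.

Rigorous results on related models include the free energy of the transverse-field Hopfield model for $M/N\to0$ [6], the mean-field dynamics of the open Dicke model [7], and the free energy of the classical Hopfield model at every load [8]. Excitation spectra have been computed by non-rigorous methods for the single-mode model [9] and for quantum Hopfield networks [10]. Manai and Warzel [11] proved fluctuation theory for Hamiltonians that are functions of the total spin. Their proof uses permutation symmetry, which random couplings destroy when $M\gg\ln N$. We know of no earlier proof of a gap above a memory state when $M$ grows with $N$.

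In this Letter, we prove such a gap for an extensive number of modes. We then use it to determine the memory states, their energies and the ground state for all $M\ll\sqrt N$. Complete proofs are in the supporting material.

We consider the Hamiltonian of Ref. [5],

$$H=\omega\sum_{k=1}^M a_k^\dagger a_k+\Delta\sum_{i=1}^N\sigma_i^z+\frac{\Omega}{\sqrt N}\sum_{i,k}g_{ik}(a_k+a_k^\dagger)\sigma_i^x ,\tag{1}$$

with $\omega,\Delta,\Omega>0$ and independent uniform signs $g_{ik}$. We set $q_k=(a_k+a_k^\dagger)/\sqrt2$, $\lambda=\sqrt2\,\Omega$, $\alpha=M/N$ and $\mathbf g_i=(g_{i1},\dots,g_{iM})$. The matrix $\Gamma=N^{-1}\sum_i\mathbf g_i\mathbf g_i^T$ contains the pattern overlaps $R_{kl}=\sqrt N\,\Gamma_{kl}$, $k\ne l$. The superradiant phase is $J>\Delta$, which we assume throughout, where

$$J=\frac{\lambda^2}{\omega},\quad c=\frac\Delta J,\quad s=\sqrt{1-c^2},\quad m_*=\frac{Js}{\lambda},\quad e_*=-\frac{J^2+\Delta^2}{2J}.\tag{2}$$

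Here $m_*$ is the mean-field amplitude and $e_*$ the mean-field energy per atom. (The mean-field formulas of Ref. [5] correspond to $\omega=1$ and $2\Omega\to\Omega$.) For $0<\kappa\le1$, let $\varepsilon(\varpi,\kappa)$ be the smaller positive root of

$$\varepsilon^4-(\omega^2+\varpi^2)\varepsilon^2+\kappa\,\omega^2\varpi^2=0 .\tag{3}$$

For $(\varpi,\kappa)=(2J,s^2)$ the two positive roots are the polariton frequencies $\varepsilon_\pm$ of Ref. [9].

The *basin* $(k,\pm)$ is the ball $|\mathbf q\mp\sqrt N m_*\mathbf e_k|<r\sqrt N$, where $r$ is a small constant. Let $H_{k,\pm}$ be $H$ restricted to this ball with Dirichlet conditions, the atoms being unconstrained. Its ground state $\psi_{k,\pm}$ is the *memory state*. Parity exchanges the two signs, so the ground energy $E_k$ and the gap $\gamma_k$ of $H_{k,\pm}$ depend only on $k$. Constants $C$ may change from line to line and never depend on $N$, $M$ or $k$.

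Our first result holds at extensive load. *Given $\tau>0$ and a small enough $r$, there are $\alpha_0>0$ and $C$ such that, for $M\le\alpha_0N$, with probability at least $1-C/N$ and for all $k$,*

$$\gamma_k\ \ge\ \varepsilon(2\Delta,s^2)-\tau .\tag{4}$$

*On the same event the walls are immaterial: $E_k\le Ne_*+1$, and*

$$\begin{gathered}0\le\Lambda_j\Big(\bigoplus\nolimits_{k,\pm}H_{k,\pm}\Big)-\Lambda_j(H)\le Ce^{-N/C},\\ \big\|(e^{-iHt}-e^{-iE_kt})\psi_{k,\pm}\big\|\le C(1+|t|)e^{-N/C}.\end{gathered}\tag{5}$$

*Here $\Lambda_j$ is the $j$-th eigenvalue, and the first line holds whenever $\Lambda_j(H)\le N(e_*+1/C)$.*

The atoms in $\psi_{k,\pm}$ carry pattern $k$, since $N^{-1}\sum_ig_{ik}\langle\sigma_i^x\rangle=\mp s+O(r)$. Each memory is therefore a single, long-lived level, separated from everything else in its basin.

Equation (4) is not a perturbation of the Gaussian theory, whose ground state contains of order $N$ quanta at extensive load. We show instead that, after the atoms are traced out, the action of the photon *paths* is uniformly convex in a basin. Local convexity and the Brascamp–Lieb inequality [12] were used for the classical Hopfield model by Bovier and Gayrard [13]. Splitting fluctuations between a log-concave field and conditionally independent spins is an idea of Bauerschmidt and Bodineau [14]. Brascamp–Lieb bounds have also been applied to correlations in transverse-field models [15]. What we add is a convexity estimate for all paths in a basin, uniform in their duration, and its conversion into a gap of the Hamiltonian.

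We now identify the memory states, fixing $\tau<\varepsilon(2\Delta,s^2)/2$ and a corresponding $r$. In the basin $(k,+)$ put

$$\mathbf x=\mathbf q-\sqrt Nm_*\mathbf e_k,\qquad \mathbf u_i=g_{ik}\mathbf g_i,\qquad z_i=\mathbf u_i\cdot\mathbf x/\sqrt N .$$

Let $\mathbf R$ have entries $R_l=R_{kl}$ for $l\neq k$ and $R_k=0$. Let $b_i$ lower atom $i$ along its mean field, and let $a_l$ now denote the displaced modes. Then, exactly,

$$\begin{aligned}H-Ne_*={}&\omega\sum_la_l^\dagger a_l+2J\sum_ib_i^\dagger b_i+\lambda c\sum_iz_i(b_i+b_i^\dagger)\\&-\lambda s\,\mathbf R\cdot\mathbf x+2\lambda s\sum_iz_ib_i^\dagger b_i .\end{aligned}\tag{6}$$

The ansatz of Ref. [5] is the common vacuum of the $a_l$ and $b_i$. Dropping the last term and treating the $b_i$ as bosons gives a quadratic Hamiltonian $H_{\rm q}$ with a Gaussian ground state $\Phi$. Let $P$ project on occupations $b_i^\dagger b_i\le1$, and set $\Phi_k=P\Phi/\|P\Phi\|$.

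Our second result is controlled by $\eta=M/\sqrt N$. *For every $\delta_0>0$ there is $C$ such that, if $\eta\le1/C$, the following hold with probability at least $1-\delta_0$ for all $k$. The infidelity of the Gaussian state satisfies*

$$\eta^2/C\ \le\ 1-|\langle\psi_{k,+}|\Phi_k\rangle|^2\ \le\ C\eta^2 .\tag{7}$$

*With $\zeta=(\varepsilon_++\varepsilon_--\omega-2J)/2$ and $S_k=\sum_{l\ne k}R_{kl}^2$, the energy and the gap are*

$$\begin{aligned}E_k&=Ne_*+M\zeta-\tfrac12Js^2\,\mathbf R\cdot(1-c^2\Gamma)^{-1}\mathbf R+O(\eta^2)\\&=Ne_*+M\zeta-\tfrac12JS_k+O(\eta M^{1/4}),\end{aligned}\tag{8}$$

$$\gamma_k=\varepsilon_-+O(\eta^{1/2}).\tag{9}$$

*The largest fidelity of $\psi_{k,\pm}$ with any product $|{\rm light}\rangle|{\rm atoms}\rangle$ is*

$$f_0^{\,M}+O(\eta),\qquad f_0=\frac{2}{1+\sqrt{1+2\omega Jc^2/[s(\varepsilon_++\varepsilon_-)^2]}}<1 .\tag{10}$$

These equations settle the conjecture of Ref. [5]. By Eq. (8) the factorized ansatz has the exact energy density. By Eq. (10) no factorized state converges to a memory state, even for $M=1$. The Gaussian state does converge, and the lower bound in Eq. (7) shows that $M\ll\sqrt N$ is the optimal range for it.

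Equation (8) also lifts the $2M$-fold degeneracy. To leading order the splitting does not depend on $\Delta$. *Let $N\to\infty$ with $3\le M=o(\sqrt N)$. With probability tending to one, the two lowest eigenstates of $H$ are $(\psi_{k^*,+}\pm\psi_{k^*,-})/\sqrt2$ up to exponentially small errors, where $k^*$ maximizes $S_k$. If $M\to\infty$, then in distribution*

$$\frac2J\sqrt{\frac{\ln M}{M}}\ \min_{k\ne k^*}(E_k-E_{k^*})\ \longrightarrow\ {\rm Exp}(1).\tag{11}$$

A photon measurement on the ground state thus returns one predetermined pattern, and the others survive as the long-lived states of Eq. (5). The case $M=2$ is exceptional, because a symmetry forces $E_1=E_2$. The selection rule is the quantum counterpart of results of Külske [16] and of Bovier and Mason [17] on classical Gibbs weights.

In conclusion, the closed multimode Dicke model stores an extensive number of patterns as gapped quantum states, and for $M\ll\sqrt N$ these states and their ordering are explicit. We have not computed the largest admissible $\alpha_0$. At extensive load we obtain a lower bound on the gap, not its value.

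---

# Supporting material

Here we prove the statements of the main text. We may assume that $N$ is large.

## S.I. Derivation of Equation (4)

We first prove a deterministic gap criterion and then verify its hypothesis. Let $\mathcal B\subset\mathbb R^M$ be an open ball centred at the origin, and consider the Dirichlet operator

$$\mathcal H=\frac\omega2(-\nabla^2+|\mathbf x|^2)+\boldsymbol\ell\cdot\mathbf x-\sum_i\big[\Delta X_i+h_i(\mathbf x)Z_i\big],\qquad h_i=h_*+\mathbf v_i\cdot\mathbf x ,\tag{S.1}$$

where $X_i,Z_i$ are Pauli matrices and $h_*>0$. Put $h_0=\max\{0,\inf_{i,\mathcal B}h_i\}$, $\varpi=2\sqrt{\Delta^2+h_0^2}$ and $\sinh\varphi_*=h_*/\Delta$.

**Path measure.** On $[0,T]$ let $\mathbf x_t$ be Brownian motion with generator $\frac\omega2\nabla^2$, started uniformly in $\mathcal B$ and killed at the boundary. Let the spins $\sigma_i(t)=\pm1$ start uniformly and flip independently at rate $\Delta$. Weight the paths by

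$$\exp\Big\{-\int_0^T\Big(\frac\omega2|\mathbf x_t|^2+\boldsymbol\ell\cdot\mathbf x_t-\sum_ih_i(\mathbf x_t)\sigma_i(t)\Big)dt+\frac{\varphi_*}2\sum_i[\sigma_i(0)+\sigma_i(T)]\Big\}$$

and normalize. Given the path $\mathbf x$, the spins are independent Markov chains.

For one spin, let $e^{\varphi^+(t)}$ be the ratio of the weights of the future given $\sigma(t)=+1$ and given $\sigma(t)=-1$. Define $\varphi^-$ likewise for the past. The backward and forward equations give

$$\mp\dot\varphi^\pm=2h-2\Delta\sinh\varphi^\pm,\qquad\varphi^+(T)=\varphi^-(0)=\varphi_* .$$

The odds of $\sigma(t)=+1$ are $e^{\varphi^++\varphi^-}$, so ${\rm Var}\,\sigma={\rm sech}^2[(\varphi^++\varphi^-)/2]$. The chain has flip rates $\Delta e^{\pm\varphi^+}$, and its time reversal has rates $\Delta e^{\pm\varphi^-}$. Hence, for $t<t'$,

$${\rm Cov}(\sigma(t),\sigma(t'))={\rm Var}\,\sigma(t)\,e^{-2\Delta\int_t^{t'}\cosh\varphi^+}={\rm Var}\,\sigma(t')\,e^{-2\Delta\int_t^{t'}\cosh\varphi^-}.\tag{S.2}$$

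If $h_0>0$, comparison of solutions gives $\sinh\varphi^\pm\ge h_0/\Delta$. So in all cases $2\Delta\cosh\varphi^\pm\ge\varpi$.

Define $\chi_i(t)=\int_0^T{\rm Cov}(\sigma_i(t),\sigma_i(t')\,|\,\mathbf x)\,dt'$ and $\chi_*=\Delta^2/(\Delta^2+h_*^2)^{3/2}$. Then

$$\chi_i(t)\le\min\Big\{\frac1\Delta,\ \chi_*+C\int_0^Te^{-\Delta|t-t'|}\,|h_i(\mathbf x_{t'})-h_*|\,dt'\Big\}.\tag{S.3}$$

The first bound is immediate from Eq. (S.2). For the second, $\sinh$ has slope at least one, so

$$|\varphi^+(t)-\varphi_*|\le2\int_t^Te^{-2\Delta(t'-t)}|h-h_*|\,dt' .$$

Convexity of $\cosh$ gives

$$e^{-2\Delta\int_t^{t'}\cosh\varphi^+}\le e^{-2\Delta(t'-t)\cosh\varphi_*}+2h_*e^{-2\Delta(t'-t)}\int_t^{t'}|\varphi^+-\varphi_*| .$$

The same bounds hold for $\varphi^-$ with time reversed. Inserting them in Eq. (S.2), and using that ${\rm sech}^2$ is Lipschitz, gives Eq. (S.3).

**Lemma.** *Let $0<\kappa\le1$. Suppose that $\sum_i\chi_i(t)\mathbf v_i\mathbf v_i^T\le\omega(1-\kappa)$ for all $T$, all $t$ and all piecewise continuous paths in $\mathcal B$. Then the gap of $\mathcal H$ is at least $\varepsilon(\varpi,\kappa)$.*

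*Proof.* The resolvent of $\mathcal H$ is compact and its semigroup is positivity improving. Hence $\mathcal H$ has a simple ground state $\psi>0$, with energy $E$. Let $f(\mathbf x,\sigma)$ be real, smooth and compactly supported in $\mathcal B$. Put $\xi=f\psi$ and $F=\int_0^Tf(\mathbf x_t,\sigma_t)dt$. Then $\langle\xi,(\mathcal H-E)\xi\rangle=D_1+D_2$, with

$$D_1=\frac\omega2\sum_\sigma\int|\nabla f|^2\psi^2,\qquad D_2=\Delta\sum_i\sum_{(\sigma_j)_{j\neq i}}\int\psi_+\psi_-(f_+-f_-)^2 ,$$

where the subscripts give the value of $\sigma_i$. By the Feynman–Kac formula and the spectral theorem, as $T\to\infty$ the law of $(\mathbf x_t,\sigma_t)$ away from the endpoints tends to $\psi^2$ in total variation. Moreover

$$T^{-1}{\rm Var}\,F\to2\langle\xi^\perp,(\mathcal H-E)^{-1}\xi^\perp\rangle,\tag{S.4}$$

where $\xi^\perp$ is the part of $\xi$ orthogonal to $\psi$. We bound ${\rm Var}\,F$ in two steps.

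*Atoms.* Let $V=\mathbb E\,{\rm Var}(F|\mathbf x)$ and $f_t=f(\mathbf x_t,\sigma_t)$. Multiplying the two expressions in Eq. (S.2) shows that $\sigma_i(t)$ and $\sigma_i(t')$ have conditional correlation coefficient at most $e^{-\varpi|t-t'|}$. Expanding in products of standardized spins extends this bound to $f_t$ and $f_{t'}$. Together with the Efron–Stein inequality, this gives

$$V\le\frac2\varpi\int_0^T\mathbb E\,{\rm Var}(f_t|\mathbf x)\,dt\le\frac2\varpi\int_0^T\sum_i\mathbb E\big[\pi_i(1-\pi_i)(f_+-f_-)^2\big]dt ,$$

with $\pi_i=\mathbb P(\sigma_i(t)=+1\,|\,\mathbf x)$.

By concavity we may replace $\pi_i$ by its conditional mean $\bar\pi_i$ given $\mathbf x_t$ and the other spins at time $t$. We have $\sqrt{\bar\pi_i(1-\bar\pi_i)}\le\Delta/\varpi$. This is trivial if $h_0=0$, and otherwise follows from the lower bound on $\varphi^\pm$. In the limit $T\to\infty$ we have $\bar\pi_i=\psi_+^2/(\psi_+^2+\psi_-^2)$, and

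$$(\psi_+^2+\psi_-^2)\,\bar\pi_i(1-\bar\pi_i)=\psi_+\psi_-\sqrt{\bar\pi_i(1-\bar\pi_i)} .$$

Therefore

$$\limsup_{T\to\infty}V/T\le2D_2/\varpi^2 .\tag{S.5}$$

*Photons.* Replace $\mathbf x_t$, in the weight and in $F$, by the step path that samples it at $n$ equally spaced times. Require only the samples to lie in $\mathcal B$. They then have a density $e^{-\mathcal S}$ on the convex set $\mathcal B^n$.

For a step path $\mathbf y$, put $\|\mathbf y\|^2=\int|\mathbf y_t|^2dt$ and $L_{\mathbf y}=\sum_i\int(\mathbf v_i\cdot\mathbf y_t)\sigma_i(t)dt$. The covariances in Eq. (S.2) are nonnegative, so the Schur test gives

$${\rm Var}(L_{\mathbf y}|\mathbf x)\le\int\sum_i\chi_i(t)(\mathbf v_i\cdot\mathbf y_t)^2dt\le\omega(1-\kappa)\|\mathbf y\|^2 .$$

The kinetic part of $\mathcal S$ is convex. The second derivative of $\mathcal S$ along $\mathbf y$ is therefore at least $\omega\|\mathbf y\|^2-{\rm Var}(L_{\mathbf y}|\mathbf x)\ge\omega\kappa\|\mathbf y\|^2$.

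The Brascamp–Lieb inequality [12] for such a density states that ${\rm Var}\,G\le(\omega\kappa)^{-1}\mathbb E\|DG\|^2$. We take $G=\mathbb E[F|\mathbf x]$, whose derivative along $\mathbf y$ is

$$\mathbb E\Big[\int\mathbf y_t\cdot\nabla f_t\,dt\,\Big|\,\mathbf x\Big]+{\rm Cov}(F,L_{\mathbf y}\,|\,\mathbf x).$$

The law of total variance, with the Cauchy–Schwarz and Minkowski inequalities, yields

$${\rm Var}\,F\le V+\frac1{\omega\kappa}\Big[\Big(\mathbb E\!\int|\nabla f_t|^2dt\Big)^{1/2}+\big(\omega(1-\kappa)V\big)^{1/2}\Big]^2 .\tag{S.6}$$

By dominated convergence along dyadic $n\to\infty$, Eq. (S.6) holds for the original measure.

Now divide by $T$ and use Eqs. (S.4) and (S.5):

$$\langle\xi^\perp,(\mathcal H-E)^{-1}\xi^\perp\rangle\le\frac{D_2}{\varpi^2}+\frac1\kappa\Big(\frac{\sqrt{D_1}}{\omega}+\frac{\sqrt{(1-\kappa)D_2}}{\varpi}\Big)^2 .$$

The right side is a quadratic form in $(\sqrt{D_1},\sqrt{D_2})$. Its matrix is the inverse of

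$$\begin{pmatrix}\omega^2&-\omega\varpi\sqrt{1-\kappa}\\-\omega\varpi\sqrt{1-\kappa}&\varpi^2\end{pmatrix},$$

whose smallest eigenvalue is $\varepsilon(\varpi,\kappa)^2$. The right side is thus at most $(D_1+D_2)/\varepsilon^2$. The vectors $\xi$ form a form core, so the inequality extends to the first excited state. There it reads $1/\gamma\le\gamma/\varepsilon^2$. ∎

**The disorder.** With probability at least $1-2e^{-t^2}$, the singular values of a $j\times M$ matrix of independent signs lie within $C(\sqrt M+t)$ of $\sqrt j$ [18]. Hence, for small $\alpha$ and $t/\sqrt N$, with that probability

$$\|\Gamma-1\|\le C(\sqrt M+t)/\sqrt N.\tag{S.7}$$

We take $t^2=\ln N$ in Eq. (S.7) in this section and the next. A union bound over subsets, with $t^2=2j\ln(eN/j)$, shows that with probability at least $1-C/N$

$$\Big\|\sum_{i\in I}\mathbf g_i\mathbf g_i^T\Big\|\le C\big[M+j\ln(eN/j)\big]\quad\text{for all }j\text{ and all }|I|=j .\tag{S.8}$$

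Up to a constant, $H_{k,+}$ has the form (S.1) on $|\mathbf x|<r\sqrt N$, with

$$X_i=-\sigma_i^z,\quad Z_i=-g_{ik}\sigma_i^x,\quad h_*=Js,\quad\mathbf v_i=\lambda\mathbf u_i/\sqrt N,\quad\boldsymbol\ell=\omega\sqrt Nm_*\mathbf e_k .$$

Note that $\lambda^2\chi_*=\omega c^2$ and $\mathbf u_i\mathbf u_i^T=\mathbf g_i\mathbf g_i^T$.

In the rest of this section $C$ does not depend on $r$. In the ball, $N^{-1}\sum_i|h_i-h_*|\le\lambda\|\Gamma\|^{1/2}r$. By Eq. (S.3), the numbers $\beta_i=\Delta(\chi_i(t)-\chi_*)_+$ lie in $[0,1]$ and sum to at most $CrN$. Such a vector is a convex combination of indicators of sets of size at most $\lceil CrN\rceil$. Equation (S.8) then gives

$$\sum_i\chi_i(t)\mathbf v_i\mathbf v_i^T\le\omega c^2\|\Gamma\|+C\big[\alpha+r\ln(1/r)\big].\tag{S.9}$$

For small $r$ and $\alpha_0$ the Lemma applies with $\kappa$ arbitrarily close to $s^2$. Since $\varpi\ge2\Delta$, and $\varepsilon$ is continuous and nondecreasing in $\varpi$, Eq. (4) follows.

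## S.II. Derivation of Equation (5)

Write $H=-\frac\omega2\nabla^2+U(\mathbf q)$. The lowest eigenvalue of the matrix $U(\sqrt N\mathbf m)$ is $Ne(\mathbf m)-\omega M/2$, where

$$e(\mathbf m)=\frac\omega2|\mathbf m|^2-\frac1N\sum_iw(\mathbf g_i\cdot\mathbf m),\qquad w(y)=\sqrt{\Delta^2+\lambda^2y^2}.$$

We first show that there is $e_1=e_1(r)>0$ such that $e\ge e_*+4e_1$ at distance at least $r/4$ from all points $\pm m_*\mathbf e_k$. Since $\|\Gamma\|\le2$, we need only consider $|\mathbf m|\le C$.

Completing the square, the disorder average satisfies $\bar e-e_*=\mathbb E(w-J)^2/2J$. The Cauchy–Schwarz and Khintchine inequalities give

$$(|\mathbf m|^2-m_*^2)^2+2\sum_{k\ne l}m_k^2m_l^2=\lambda^{-4}\,\mathbb E(w^2-J^2)^2\le C(\bar e-e_*)^{1/2}.$$

Also $\sum_{k\ne l}m_k^2m_l^2\ge|\mathbf m|^2(|\mathbf m|^2-\max_km_k^2)$. Thus $\bar e\ge e_*+5e_1$ on the region in question, for some $e_1$ independent of $M$.

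Both $e$ and $\bar e$ are $C$-Lipschitz on $|\mathbf m|\le C$, and each $w(\mathbf g_i\cdot\mathbf m)$ is sub-Gaussian. A union bound over a net of $(C/e_1)^M$ points gives $|e-\bar e|\le e_1$ with probability $1-Ce^{-N/C}$, provided $\alpha_0$ is small. This proves the claim.

Next we localize the low-energy states by an Agmon estimate [19]. Let $\mathcal C$ be the union of the balls of radius $r\sqrt N/4$ about the basin centres. For small $\alpha_0$ we have $U\ge N(e_*+3e_1)$ outside $\mathcal C$. Choose $W=CN\,1_{\mathcal C}$ so that $H+W\ge N(e_*+3e_1)$. Put

$$Q=\sqrt{2e_1N/\omega}\,\min\{{\rm dist}(\mathbf q,\mathcal C),\,r\sqrt N/4\}.$$

Since $\frac\omega2|\nabla Q|^2\le Ne_1$, we have $\|e^Qe^{-t(H+W)}e^{-Q}\|\le e^{-tN(e_*+2e_1)}$. The spectral projector $\Pi$ of $H$ on energies up to $N(e_*+e_1)$ satisfies

$$\Pi=\int_0^\infty e^{-t(H+W)}\,W\,\Pi\,e^{tH}dt .$$

As $e^QW=W$, it follows that $\|e^Q\Pi\|\le C$. So every unit vector in the range of $\Pi$ has norm at most $Ce^{-N/C}$ outside the balls of radius $r\sqrt N/2$. The same proof applies to $H_{k,\pm}$.

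Take smooth $\theta,\bar\theta$ with $\theta^2+\bar\theta^2=1$ and gradients $O(N^{-1/2})$. Let $\theta$ be supported in the basins, which are disjoint for small $r$, and equal to one up to radius $2r\sqrt N/3$. The IMS localization formula [19] is

$$\langle\xi,H\xi\rangle=\langle\theta\xi,H\theta\xi\rangle+\langle\bar\theta\xi,H\bar\theta\xi\rangle-\frac\omega2\big\langle\xi,(|\nabla\theta|^2+|\nabla\bar\theta|^2)\xi\big\rangle .$$

For unit $\xi$ in the span of the first $j$ eigenvectors of $H$, with $\Lambda_j(H)\le N(e_*+e_1)$, it gives $\langle\theta\xi,(H-\Lambda_j(H))\theta\xi\rangle\le Ce^{-N/C}$. The min–max principle yields the upper bound in the first line of Eq. (5). The lower bound is Dirichlet monotonicity.

The vacuum of Eq. (6) has energy $Ne_*$. For $\alpha_0\ll r^2$, multiplying it by $\theta$ changes this by an exponentially small amount. Hence $E_k\le Ne_*+1$.

Now let $\psi=\psi_{k,\pm}$. Take a cutoff $\theta_1$ that vanishes up to radius $r\sqrt N/2$ and equals one beyond $2r\sqrt N/3$. Then $\langle\theta_1\psi,(H-E_k)\theta_1\psi\rangle=\frac\omega2\||\nabla\theta_1|\psi\|^2$, and $U\ge E_k$ on the support of $\theta_1$. So $\nabla\psi$ is also exponentially small where $\nabla\theta\ne0$, and

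$$\|(H-E_k)\theta\psi\|\le Ce^{-N/C}.\tag{S.10}$$

Duhamel's formula gives the second line of Eq. (5).

Finally, by Eq. (S.10) the commutator $[\partial_{q_k},H]=\omega q_k+\lambda N^{-1/2}\sum_ig_{ik}\sigma^x_i$ has exponentially small mean in $\theta\psi$. Since $\omega m_*=\lambda s$, this gives the overlap $\mp s+O(r)$.

## S.III. Derivation of Equations (7) and (8)

Equation (6) follows by substituting

$$cX_i+sZ_i=1-2b_i^\dagger b_i,\qquad Z_i=s(1-2b_i^\dagger b_i)-c(b_i+b_i^\dagger),$$

and using $\sum_iz_i=\sqrt Nx_k+\mathbf R\cdot\mathbf x$.

From now on $\eta$ is small. We also use Eq. (S.7) with $t$ depending only on $\delta_0$, so that $\|\Gamma-1\|\le C\sqrt\alpha$. Since $\mathbf R=\sqrt N(\Gamma-1)\mathbf e_k$, we have $|\mathbf R|^2\le CM$. By Eq. (S.8), the $j$-th largest of the numbers $(\mathbf u_i\cdot\mathbf y)^2$ is at most $C[M/j+\ln(eN/j)]\,|\mathbf y|^2$. Squaring and summing over $j$,

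$$\sum_i(\mathbf u_i\cdot\mathbf y)^4\le C(M^2+N)|\mathbf y|^4\le CN|\mathbf y|^4\quad\text{for all }\mathbf y.\tag{S.11}$$

**The Gaussian state.** Write $\langle\cdot\rangle$ for the mean in $\Phi$, and $\delta O=O-\langle O\rangle$. Completing the square in $H_{\rm q}$ gives

$$\bar{\mathbf x}=\langle\mathbf x\rangle=\frac{\lambda s}\omega(1-c^2\Gamma)^{-1}\mathbf R,\qquad\bar z_i=\frac{\mathbf u_i\cdot\bar{\mathbf x}}{\sqrt N},\qquad\langle b_i\rangle=-\frac{\lambda c}{2J}\bar z_i .$$

Only the $M$ collective modes $\mathbf B=(N\Gamma)^{-1/2}\sum_i\mathbf u_i\,\delta b_i$ couple to the photons, through $\lambda c\,\delta\mathbf x\cdot\Gamma^{1/2}(\mathbf B+\mathbf B^\dagger)$. The other atomic modes are in their vacuum.

Each eigenvalue $\mu$ of $\Gamma$ thus gives a pair of oscillators, with frequencies solving Eq. (3) for $\varpi=2J$ and $\kappa=1-c^2\mu$. Their zero-point energy is smooth near $\mu=1$, where it equals $\zeta$. Since ${\rm Tr}(\Gamma-1)=0$ and ${\rm Tr}(\Gamma-1)^2\le C\eta^2$, the ground energy of $H_{\rm q}$ is

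$$E_{\rm q}=M\zeta-\tfrac12Js^2\,\mathbf R\cdot(1-c^2\Gamma)^{-1}\mathbf R+O(\eta^2).\tag{S.12}$$

The same diagonalization and $|\mathbf u_i|^2=M$ give three facts.

(a) $\|\delta z_i\Phi\|^2\le C\alpha$ and $\|\delta b_i\Phi\|^2\le C\alpha$.

(b) For $O=z,b,b^\dagger$ and any coefficients $y_i$, $\|\sum_iy_i\,\delta O_i\Phi\|^2\le C\sum_i|y_i|^2$.

(c) Each of $\langle\delta z_i\delta b_i\rangle$, $\langle\delta z_i\delta b_i^\dagger\rangle$, $\langle\delta b_i^\dagger\delta b_i\rangle$ and $\langle\delta b_i\delta b_i\rangle$ equals $N^{-1}\mathbf u_i\cdot\phi(\Gamma)\mathbf u_i=\phi(1)\alpha+O(\alpha^{3/2})$, for some smooth $\phi$.

Put $\rho_i^2=\alpha+\bar z_i^2$. From $|\bar{\mathbf x}|^2\le CM$ and Eq. (S.11),

$$\max_i\rho_i\le C\eta,\qquad\sum_i\rho_i^4\le C\eta^2 .\tag{S.13}$$

**The residual.** On Fock space, $Pb_i^\dagger P=Pb_i^\dagger$ and $Pb_iP=P(b_i-b_i^\dagger b_ib_i)$. Hence $(H-Ne_*)P=P(H_{\rm q}+K)$, where

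$$K=2\lambda sK_3-\lambda cK_4,\qquad K_3=\sum_iz_ib_i^\dagger b_i,\qquad K_4=\sum_iz_ib_i^\dagger b_ib_i .$$

Expand $K_d\Phi$ by Wick's theorem. Each of the $d$ factors is replaced by its mean, is contracted, or survives and creates a quasiparticle. By (a) and (c), every factor costs at most $C\rho_i$, except for a surviving $b_i^\dagger$.

In a term with survivors, single out $b_i^\dagger$ if it survives, and any survivor otherwise. Let $\mathsf f_i$ be the one-particle vector it creates. Fact (b) implies

$$\Big\|\sum_i\mathsf f_i\otimes\mathsf t_i\Big\|^2\le C\sum_i\|\mathsf t_i\|^2$$

for arbitrary vectors $\mathsf t_i$. Here $\mathsf t_i$ collects the other $d-1$ factors, so $\|\mathsf t_i\|\le C\rho_i^{d-1}$. The terms without survivors sum to $\langle K_d\rangle\Phi$. With Eq. (S.13) we obtain

$$\begin{gathered}\|\delta K_3\Phi\|\le C\eta,\qquad\|\delta K_4\Phi\|+|\langle K_4\rangle|\le C\eta^2,\\ \|(1-P)\Phi\|^2\le\sum_i\|b_i^2\Phi\|^2\le C\eta^2.\end{gathered}\tag{S.14}$$

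For any normalized one-quasiparticle state $\Phi'=A^\dagger\Phi$ we also have

$$\|\delta K\,\Phi'\|+\|(1-P)\Phi'\|\le C\eta .\tag{S.15}$$

To see this, commute $A^\dagger$ to the left. The vector $A^\dagger\delta K\Phi$ has at most five quasiparticles, so its norm is $O(\eta)$. In $[K,A^\dagger]$ one factor becomes a number $y_i$, with $\sum_i|y_i|^2\le C$ by (b). The same expansion bounds the terms with survivors by $C\max_i\rho_i$, and the scalar term by $C\sum_i|y_i|\rho_i^2\le C\eta$. Similarly $\|b_i^2\Phi'\|^2\le C(\rho_i^4+|y_i|^2\rho_i^2)$.

All trial vectors below are multiplied by the cutoff $\theta$. In $\Phi$ the variable $\mathbf x$ is Gaussian, with bounded covariance and $|\bar{\mathbf x}|^2\le CM$. The cutoff therefore changes our estimates by $O(e^{-N/C})$, and we suppress it. With $\tilde E=Ne_*+E_{\rm q}+\langle K\rangle$,

$$(H-\tilde E)P\Phi=P\,\delta K\,\Phi ,\tag{S.16}$$

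so $\tilde E$ lies within $C\eta$ of the spectrum of $H_{k,+}$.

**Identification of the level.** Multiply the last three terms of Eq. (6) by $t\in[0,1]$. This rescales $\mathbf v_i$ and $\boldsymbol\ell$ by $t$ in Eq. (S.1). Both Eq. (S.9) and the residual estimate hold uniformly in $t$, so the gap stays above $\gamma_0=\varepsilon(2\Delta,s^2)/2$.

The continuous function $\tilde E(t)-E_k(t)$ thus takes values in $[-C\eta,C\eta]\cup[\gamma_0-C\eta,\infty)$. It is exponentially small at $t=0$, so for small $\eta$ it remains in the first interval.

At $t=1$, the gap and Eq. (S.16) give $\|\psi-\Phi\|\le C\eta$, where $\psi=\psi_{k,+}$ with a suitable phase. This proves the upper bound in Eq. (7). Pairing Eq. (S.16) with $\psi$ gives

$$(E_k-\tilde E)\langle\psi,\Phi\rangle=\langle\psi-\Phi,\delta K\,\Phi\rangle=O(\eta^2).\tag{S.17}$$

**Optimality.** Let $p_k=-i\partial_{x_k}$ and $\Psi=Pp_k\Phi$. The vector $p_k\Phi$ has one quasiparticle and bounded norm. By Eqs. (S.14)–(S.16),

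$$\|(H-\tilde E)\Psi\|\le C,\qquad\langle\Psi,(H-\tilde E)P\Phi\rangle=2\lambda s\langle p_kK_3\rangle+O(\eta^2).$$

Since $u_{ik}=1$, we have ${\rm Im}\langle p_kK_3\rangle=-\sum_i\langle b_i^\dagger b_i\rangle/(2\sqrt N)$. Each collective mode has occupation bounded below (see S.IV), so the modulus of this quantity is at least $\eta/C$.

Write $P\Phi=a\psi+\xi$ with $\xi\perp\psi$. By Eq. (S.17), the same matrix element has modulus at most $C\eta^2+C\|\xi\|$. For small $\eta$ it follows that $\|\xi\|\ge\eta/C$, which is the lower bound in Eq. (7).

**The energy.** It remains to show that $\langle K_3\rangle=O(\eta^2)$. By (c), with bounded coefficients $C_1,C_2$,

$$\langle K_3\rangle=C_1\sum_i\bar z_i^3+C_2\,\alpha\sum_i\bar z_i+O\Big(\alpha^{3/2}\sum_i|\bar z_i|\Big).$$

The last term is $O(\eta^2)$, because $\sum_i|\bar z_i|\le C\sqrt{NM}$. The $k$-th component of the equation for $\bar{\mathbf x}$ reads $s^2\sqrt N\bar x_k=c^2\,\mathbf R\cdot\bar{\mathbf x}$. Hence $\sum_i\bar z_i=s^{-2}\,\mathbf R\cdot\bar{\mathbf x}=O(M)$, and the second term is $O(\eta^2)$.

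In the first term, replace $\bar{\mathbf x}$ by $\lambda\mathbf R/(\omega s)$, from which it differs by $O(\eta)$ in norm. By Cauchy–Schwarz and Eq. (S.11) this costs $O(\eta^2)$. Put $\mathsf v_{il}=u_{il}R_l$ for $l\ne k$, and

$$W_d=N^{-1/2}\sum_i\ \sum_{l_1,\dots,l_d\ {\rm distinct}}\mathsf v_{il_1}\cdots\mathsf v_{il_d}.$$

Separating coinciding indices gives

$$N^{-1/2}\sum_i(\mathbf u_i\cdot\mathbf R)^3=W_3+3|\mathbf R|^4-2\sum_lR_l^4 .$$

Variables with different $l$ are independent. They satisfy $\mathbb E\mathsf v_{il}=N^{-1/2}$, $\mathbb E\mathsf v_{il}^2=1$, and $\mathbb E\mathsf v_{il}\mathsf v_{jl}=2/N$ for $i\neq j$. Sorting pairs of index sets by the size $o$ of their intersection, we find for $d=2,3$

$$\mathbb EW_d^2\le C\sum_{o=0}^dM^{2d-o}\big(N^{o-d}+N^{1-d}\big)\le CM^d .$$

Chebyshev's inequality and a union bound over $k$ give $|W_3|\le CM^2$, outside an event of probability $\delta_0/4$. Hence $\langle K_3\rangle=O(\eta^2)$. With Eqs. (S.12) and (S.17), this proves the first line of Eq. (8).

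For the second line, expand the resolvent:

$$s^2\,\mathbf R\cdot(1-c^2\Gamma)^{-1}\mathbf R=S_k+\frac{c^2}{s^2}\frac{W_2}{\sqrt N}+O(\eta^2).$$

Here $W_2$ is a polynomial of degree four in independent signs, so Bonami's inequality [20] gives $\mathbb EW_2^4\le9^4(\mathbb EW_2^2)^2\le CM^4$. A union bound yields $|W_2|\le CM^{5/4}$ for all $k$, outside another event of probability $\delta_0/4$. This completes the proof of Eq. (8).

## S.IV. Derivation of Equations (9) and (10)

Apply Eq. (S.15) to the lowest quasiparticle, whose frequency is $\varepsilon_-+O(\sqrt\alpha)$. This gives an eigenvalue of $H_{k,+}$ within $C\eta$ of $E_k+\varepsilon_-$. Hence $\gamma_k\le\varepsilon_-+C\eta$.

For the lower bound, first restrict to the smaller ball $|\mathbf x|<N^{1/4}$. There $|h_i-h_*|\le\lambda\eta^{1/2}$ for every $i$. By Eq. (S.3), the Lemma applies with $\varpi=2J-O(\eta^{1/2})$ and $\kappa=s^2-O(\eta^{1/2})$. The gap on this ball is therefore at least $\varepsilon_--C\eta^{1/2}$.

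The static susceptibility $\Delta^2/(\Delta^2+h^2)^{3/2}$ is at most $\min\{1/\Delta,\ \chi_*+C|h-h_*|\}$. The proof of Eq. (S.9) thus also shows that the lowest eigenvalue of $U$ is uniformly convex in the whole basin. At $\mathbf x=0$ its value is $Ne_*-\omega M/2$ and its gradient is $-\lambda s\mathbf R$. It follows that $U\ge Ne_*+|\mathbf x|^2/C-CM$.

For small $\eta$, this exceeds $E_k+\varepsilon_-$ when $|\mathbf x|\ge N^{1/4}/2$. IMS localization at the scale $N^{1/4}$ costs $C/\sqrt N$. The ground energy on the small ball is at least $E_k$. By min–max, $\gamma_k\ge\varepsilon_--C\eta^{1/2}$, which proves Eq. (9).

The largest fidelity with a product state is the square of the largest Schmidt coefficient, and that coefficient is 1-Lipschitz in the state. Since $\|\psi-\Phi\|\le C\eta$, it suffices to compute it for $\Phi$.

For $\mu=1$ the oscillator pair has, in mass-weighted coordinates, the potential matrix

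$$\mathsf M=\begin{pmatrix}\omega^2&2\omega Jc\\2\omega Jc&4J^2\end{pmatrix},\qquad\mathsf M^{1/2}=\frac{\mathsf M+2\omega Js}{\varepsilon_++\varepsilon_-}.$$

The reduced photon state is Gaussian, with symplectic eigenvalue $\nu$ given by

$$4\nu^2=(\mathsf M^{1/2})_{11}(\mathsf M^{-1/2})_{11}=1+\frac{2\omega Jc^2}{s(\varepsilon_++\varepsilon_-)^2}.$$

Its largest eigenvalue is $1/(\nu+\frac12)=f_0$. The atomic mode has the same $\nu$, so its occupation is at least $\nu-\frac12>0$.

These quantities are smooth near $\mu=1$. As in Eq. (S.12), the product over the eigenvalues of $\Gamma$ is $f_0^Me^{O(\eta^2)}$. This proves Eq. (10).

## S.V. Derivation of Equation (11)

By passing to subsequences, we may assume that $M\ge3$ is fixed or that $M\to\infty$.

For fixed $M$, the $R_{kl}$ with $k<l$ converge to independent standard normal variables. Each difference $S_k-S_l=\sum_{n\ne k,l}(R_{kn}^2-R_{ln}^2)$ then has a continuous limit law. The error in Eq. (8) tends to zero in probability. So $k^*$ minimizes $E_k$ with probability tending to one, and the spacing to the next pattern is bounded away from zero in probability.

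For $M\to\infty$ we show that the largest $S_k$ behave as if they were independent, as in Ref. [17]. Fix $j$ and condition on the first $j$ patterns. Outside an event of probability $o(M^{-j})$, their mutual overlaps obey $|R_{ab}|\le\ln M$.

The vectors $\big((R_{al}^2-1)/\sqrt{2M}\big)_{a\le j}$, for $l>j$, are then independent and centred. Since ${\rm Cov}(R_{al}^2,R_{bl}^2)=2\Gamma_{ab}^2-2/N$, their sum has covariance $1+O(1/M)$. By Hoeffding's inequality, truncating at $|R_{al}|\le\ln M$ changes probabilities, means and covariances by $o(M^{-j})$.

We use Zaitsev's inequality [21]. Let $Y$ be a sum of independent centred vectors in $\mathbb R^j$, each of norm at most $\varrho$. Let $Y'$ be centred Gaussian with the same covariance. For every Borel set $\mathcal A$, with $u$-neighbourhood $\mathcal A^u$,

$$\mathbb P(Y\in\mathcal A)\le\mathbb P(Y'\in\mathcal A^u)+C_je^{-u/(C_j\varrho)},$$

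and the same holds with $Y$ and $Y'$ exchanged.

Here $\varrho=C\ln^2M/\sqrt M$, and we take $u=M^{-1/4}$, so the error is $o(M^{-j})$. The omitted overlaps $R_{ab}$ shift $(S_a-M)/\sqrt{2M}$ by $o(u)$. At thresholds $\sqrt{2\ln M}+o(1)$, shifts of size $O(u)$ and covariance changes of size $O(1/M)$ alter Gaussian orthant probabilities by a factor $1+o(1)$.

Hence all factorial moments of the extremal point process of $(S_k-M)/\sqrt{2M}$ have the same limits as for $M$ independent standard normals. After the usual centring and scaling by $\sqrt{2\ln M}$, the process converges to a Poisson process of intensity $e^{-y}dy$, whose top spacing is ${\rm Exp}(1)$. The top spacing of the $S_k$ is therefore $\sqrt{M/\ln M}$ times a variable converging to ${\rm Exp}(1)$. It dominates the error $O(\eta M^{1/4})$ in Eq. (8), which proves Eq. (11).

In both cases, with probability tending to one, Eqs. (4) and (5) show that the two lowest eigenvalues of $H$ are exponentially close to $E_{k^*}$ and lie at least $1/N$ below the third. By Eq. (S.10), the orthogonal vectors $\theta\psi_{k^*,\pm}$ span the corresponding spectral subspace up to exponentially small errors. Parity exchanges these two vectors, so the eigenstates are their sum and their difference.
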